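\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{setting}{Setting}
\newtheorem{eg}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Topological non-elementarity of Abelian integrals]{Topological non-elementarity of Abelian integrals and of ratios of solutions of second order linear differential equations}
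\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}

\begin{abstract}
We answer V.~I.~Arnold's question of whether Abelian integrals and their inverses can be topologically equivalent to elementary functions. The inverse of an Abelian integral is topologically equivalent to an elementary function only if it is elementary. The same holds for the integral itself when the integrand is of the first or second kind, or is defined over $\Qb$. It fails for arbitrary complex coefficients: we construct non-elementary elliptic integrals of the third kind which are topologically equivalent to an elementary one.

We also study the ratio of two solutions of $y''=ry$, where $r$ is an algebraic function. We prove that solvability by quadratures is a topological invariant of this ratio. Irregular singular points are allowed, so the monodromy group alone does not decide the question.
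\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Liouville proved by algebraic means that elliptic integrals and elliptic functions are not elementary. The insolvability of the quintic admits a stronger formulation. The obstruction is the monodromy group, so it persists after arbitrary homeomorphisms of the source and the target. In his appendix to \cite{alekseev}, Arnold asks whether the same is true in the integral calculus: \emph{can Abelian integrals and their inverses, such as the elliptic sine, be topologically equivalent to elementary functions?} He reports that his lectures of 1963--64 contained topological proofs of non-solvability for integrals and for differential equations. Since these were never published, he records the two assertions as problems.

The closest published work is Khovanskii's topological Galois theory \cite{kh-book,kh-outline}. It shows that a function expressible by quadratures has almost solvable monodromy, and this settles the question of quadratures for Fuchsian equations. It does not apply to the question quoted above, because an Abelian integral has virtually abelian monodromy and an elliptic function has none. For the same reason it does not apply to the equations of Airy and Bessel. Differential algebra, on the other hand, describes the elementary integrals completely \cite{rosenlicht,kh-integrable}, even if implicit definitions are allowed \cite{risch,jaoui-kirby}. But the conditions it produces involve linear equivalence of divisors, and so depend on the complex structure.

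\subsection{This work}
Call a function \emph{topologically elementary} if it is topologically equivalent to an elementary function (Definition~\ref{def-top}). Let $F=\int\omega$ be an Abelian integral. We answer Arnold's question in three parts.
\begin{enumerate}
\item If $F^{-1}$ is topologically elementary, then it is elementary (Theorem~\ref{thm-inverse}).
\item If $F$ is topologically elementary, then every period of $\omega$ is a rational linear combination of the numbers $2\pi i\res_p\omega$. This forces $F$ to be elementary when $\omega$ has no residues, and also when $\omega$ is defined over $\Qb$ (Theorem~\ref{thm-integral}).
\item Over $\C$, a non-elementary Abelian integral can be topologically elementary. We exhibit a family of mutually equivalent elliptic integrals $F_t$, $t>0$, of which only $F_1$ is elementary (Theorem~\ref{thm-example}).
\end{enumerate}
Thus the general statement ``non-elementary implies topologically non-elementary'' holds for Abelian integrals with algebraic coefficients, and fails without that hypothesis. The case of elliptic functions in (1) is easy and may be known to experts. We know of no published treatment of the problem, and we have no knowledge of Arnold's own arguments.

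We then turn to the ratio $F$ of two solutions of
\[
y''=ry, \tag{\ref{eq-ode}}
\]
where $r$ is algebraic and the singular points are arbitrary. If $F$ is topologically equivalent to a Liouvillian function, then it is Liouvillian (Theorem~\ref{thm-quad}). If $r$ is defined over $\Qb$, the same is true with ``elementary'' in place of ``Liouvillian'' (Theorem~\ref{thm-elem}).

The main step is to show that a function topologically equivalent to $F$ satisfies a differential equation of the same type. The difficulty lies at the singular points, where the homeomorphisms have no regularity and could a priori create essential singularities. We exclude these by showing that a certain flat metric is complete. For single-valued functions, results of this kind go back to Nevanlinna \cite{nevanlinna} and Elfving \cite{elfving}. The arithmetic input is W\"ustholz's analytic subgroup theorem, which is related to elementary differentials in \cite{huber-wustholz,masser}.

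\subsection{Organization}
In \S\ref{prelim} we fix terminology and state the results that we quote. Abelian integrals are treated in \S\ref{abelian}: first their inverses, then the integrals themselves, and finally the family $F_t$. In \S\ref{order2} we study second order equations. In \S\ref{conclusion} we list some consequences and indicate what remains open.

\section{Preliminaries}\label{prelim}

\subsection{Topological equivalence}
A \emph{function} is the collection of all meromorphic continuations of a nonconstant meromorphic germ on the Riemann sphere $\PP$. These germs are its \emph{branches}. The injective branches of $F^{-1}$ are the inverses of the injective branches of $F$.

A function is \emph{elementary} if one of its branches lies in a field of germs obtained from $\C(x)$ by finitely many adjunctions of algebraic elements, exponentials and logarithms. It is \emph{Liouvillian} if arbitrary primitives may be adjoined as well. We write $K$ for the algebraic closure of $\C(x)$. An algebraic function is \emph{defined over} $\Qb$ if it is algebraic over $\Qb(x)$.

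\begin{defn}\label{def-top}
Two functions $F$ and $G$ are \emph{topologically equivalent} if there are homeomorphisms $h,k$ of $\PP$ such that $\varphi\mapsto k\circ\varphi\circ h^{-1}$ is a bijection from the branches of $F$ onto the branches of $G$.

We say that $(h,k)$ \emph{carries} $F$ to $G$ if there is a finite set $S\subset\PP$ such that $k\circ\varphi\circ h^{-1}$ is a branch of $G$ for every branch $\varphi$ of $F$ at a point outside $S$.
\end{defn}

Our non-elementarity results use only the second, weaker notion. The maps $h$ and $k$ either both preserve or both reverse orientation. Replacing $G$ by $\overline{G(\bar x)}$ if necessary, we will assume that they preserve it. We may also replace $k$ and $G$ by $M\circ k$ and $M\circ G$, where $M$ is a M\"obius transformation. Neither operation affects whether $G$ or $G^{-1}$ is elementary or Liouvillian.

\subsection{Integration in finite terms}

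\begin{thm}[Liouville, see \cite{rosenlicht}]\label{liouville}
Let $L$ be a differential field with field of constants $\C$. An element $\eta\in L$ has a primitive in an elementary extension of $L$ with the same constants if and only if $\eta=v'+\sum_jc_jf_j'/f_j$, with $v\in L$, $f_j\in L^\times$ and $c_j\in\C$.
\end{thm}

Let $\omega$ be a meromorphic differential on a compact Riemann surface $X$, with set of poles $P$. Its \emph{periods} are its integrals over closed paths in $X\setminus P$.

\begin{defn}
The differential $\omega$ is \emph{residual} if all of its periods lie in the $\Q$-span of the numbers $2\pi i\res_p\omega$, $p\in P$.
\end{defn}

\begin{lem}\label{lem-residual}
If $\int\omega$ is elementary, then
\begin{equation}\label{eq-liouville}
\omega=dv+\sum_jc_j\,\frac{df_j}{f_j},\qquad v,f_j\in\C(X),
\end{equation}
where the $c_j$ lie in the $\Q$-span of the residues of $\omega$. In particular, $\omega$ is residual.
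\end{lem}

\begin{proof}
Use Theorem~\ref{liouville} to choose an expression \eqref{eq-liouville} with as few terms as possible. Then the $f_j$ are multiplicatively independent modulo constants, so the matrix $(\operatorname{ord}_pf_j)$ has linearly independent columns. Since $\res_p\omega=\sum_jc_j\operatorname{ord}_pf_j$, each $c_j$ is a rational combination of residues. All periods lie in $2\pi i\sum_j\Z c_j$.
\end{proof}

\begin{thm}[Khovanskii {\cite[\S\S9--11]{kh-outline}}, \cite{kh-book}]\label{khovanskii}
Let $G$ be a Liouvillian function which can be continued along every path avoiding a finite set, and let $\varphi$ be a branch at a base point. The monodromy group of $G$ has a finite subnormal series, with abelian or finite quotients, which ends in a subgroup fixing $\varphi$.
\end{thm}

\subsection{Function theory}
We write $\mathcal S(f,z)$ for the Schwarzian derivative of $f$ with respect to $z$.

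\begin{thm}[{\cite[Lemma 9.6]{osserman}}]\label{osserman}
Let $\alpha$ be a holomorphic differential without zeros on a punctured disc. If every path tending to the puncture has infinite length for the metric $|\alpha|$, then $\alpha$ has a pole at the puncture.
\end{thm}

\begin{thm}[Kraus, Nehari \cite{nehari}]\label{nehari}
If $f$ is injective and holomorphic on a disc of radius $\rho$, then $|\mathcal S(f,z)|\le 6/\rho^2$ at the center of the disc.
\end{thm}

\subsection{Transcendence}

\begin{thm}[W\"ustholz \cite{wustholz}, see {\cite[Ch.~6]{huber-wustholz}}]\label{wustholz}
Let $J$ be a connected commutative algebraic group over $\Qb$, and let $V\subseteq\Lie J$ be a $\Qb$-subspace. If $u\in V\otimes\C$ and $\exp(u)\in J(\Qb)$, then there is a connected algebraic subgroup $H\subseteq J$ over $\Qb$ such that $\Lie H\subseteq V$ and $u\in\Lie H\otimes\C$.
\end{thm}

\section{Abelian integrals}\label{abelian}

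The first two lemmas of this section will be used again in \S\ref{order2}, so we state them in a common framework.

\begin{setting}
We use the following notation.
\begin{enumerate}
\item $X$ is a compact connected Riemann surface, $x:X\to\PP$ is nonconstant and holomorphic, and $\Sigma\subset X$ is finite.
\item $F$ is a nonconstant multivalued meromorphic function on $X\setminus\Sigma$. Its determinations are $M\circ F$, where $M$ ranges over a group $\Gamma\subset\mathrm{PGL}_2(\C)$. We also regard $F$ as a function of $x$.
\item $W\subseteq\PP$ is the set of values of $F$ on $X$, including the values at points of $\Sigma$ where a determination extends meromorphically. It is open, connected and $\Gamma$-invariant.
\item $(h,k)$ carries $F$ to a function $G$, and $X'$ is the surface $X$ with the complex structure for which the branched covering $h\circ x$ is holomorphic.
\end{enumerate}
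\end{setting}

For every local determination $\varphi$ of $F$ on $X$, the map $k\circ\varphi$ is continuous, and meromorphic on $X'$ outside a finite set. Hence it is meromorphic. We will therefore write $G=k\circ F$, and regard $G$ as a multivalued function on $X'$.

\begin{lem}\label{lem-conj}
If $\PP\setminus W$ is finite, then $k\Gamma k^{-1}\subset\mathrm{PGL}_2(\C)$.
\end{lem}

\begin{proof}
Let $T=kMk^{-1}$ with $M\in\Gamma$. Both $k\circ\varphi$ and $T\circ(k\circ\varphi)=k\circ(M\circ\varphi)$ are meromorphic on $X'$, and the first is nonconstant. So $T$ is meromorphic on $k(W)$. As $T$ is continuous, the finitely many remaining points are removable. A meromorphic homeomorphism of $\PP$ is a M\"obius transformation.
\end{proof}

\begin{lem}[Pole Lemma]\label{lem-pole}
Let $\Phi$ be a primitive, near $p\in X$, of a meromorphic differential with a pole at $p$. Let $\kappa$ be a homeomorphism of $\C$. Suppose that $\kappa\circ\Phi$ is holomorphic for the structure $X'$, and that $\alpha:=d(\kappa\circ\Phi)$ is single-valued on a punctured neighborhood of $p$. Then $\alpha$ has a pole at $p$.
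\end{lem}

\begin{proof}
Near $p$ the function $\Phi$ is locally injective, so $\alpha$ has no zeros. Suppose that some path tending to $p$ has finite length for $|\alpha|$. Then $\kappa\circ\Phi$ has a finite limit along this path, and hence so does $\Phi$.

Write $\Phi=g(z)+c\log z$, where $z$ is a coordinate on $X$ at $p$ and $g$ is meromorphic. If $c=0$, or if $g$ has no pole, then $\Phi\to\infty$ along the path. Otherwise, choose a ray on which the leading term of $g/c$ is positive. The single-valued function $\re(\Phi/c)$ tends to $+\infty$ on this ray, so the path eventually avoids it. Then $\arg z$ is bounded along the path, and again $\Phi\to\infty$. This contradiction shows that Theorem~\ref{osserman} applies.
\end{proof}

For the rest of this section, $F=\int\omega$, where $\omega\ne0$ is a meromorphic differential on $X$ with set of poles $P$ and group of periods $\Lambda$. If $\Lambda=0$, then $F$ and $F^{-1}$ are algebraic.

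\begin{prop}[Invariance of periods]\label{prop-periods}
Suppose that $\Lambda\neq0$, and normalize $k$ so that $k(\infty)=\infty$. Then $G=\int\omega'$ for a meromorphic differential $\omega'$ on $X'$ with set of poles $P$. There is an injective homomorphism $\rho:\Lambda\to\C$ such that
\[
\oint_\gamma\omega'=\rho\Bigl(\oint_\gamma\omega\Bigr)\qquad\text{for every closed path $\gamma$ in $X\setminus P$.}
\]
The forms $\omega$ and $\omega'$ have simple poles at the same points, and $\omega$ is residual if and only if $\omega'$ is.
\end{prop}

\begin{proof}
The singular flat metric $|\omega|$ on $X\setminus P$ is complete. Therefore every segment in $\C$ which starts at a value of $F$ can be lifted, and $W\supseteq\C$. By Lemma~\ref{lem-conj}, $k$ conjugates the translation by $\lambda\in\Lambda\setminus\{0\}$ to a M\"obius transformation whose only fixed point is $\infty$. Thus
\[
k(w+\lambda)=k(w)+\rho(\lambda)
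\]
for an injective homomorphism $\rho$. It follows that $\omega':=dG$ is single-valued and holomorphic on $X'\setminus P$, and has the stated periods. By Lemma~\ref{lem-pole}, it has a pole at every point of $P$.

Integrating over small loops gives $2\pi i\res_p\omega'=\rho(2\pi i\res_p\omega)$. Since $\rho$ extends to an injective $\Q$-linear map on $\Lambda\otimes\Q$, the last assertion follows.

Suppose that $\omega$ has a simple pole at $p$, and let $\lambda=2\pi i\res_p\omega$. Then $\exp(2\pi iF/\lambda)$ is injective near $p$. As $k$ induces a bijection $\C/\Z\lambda\to\C/\Z\rho(\lambda)$, the function $\exp(2\pi iG/\rho(\lambda))$ is injective on a punctured neighborhood of $p$. It is therefore meromorphic at $p$, and the pole of $\omega'$ is simple. The converse follows in the same way, using $k^{-1}$.
\end{proof}

\subsection{Inverse functions}
The following criterion is essentially classical (cf.\ \cite{singer,risch}). We include a proof, which follows the method of \cite{rosenlicht}.

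\begin{lem}\label{lem-inverse}
The function $F^{-1}$ is elementary if and only if $\omega=dv$ or $\omega=c\,df/f$, with $v,f\in\C(X)$ and $c\in\C$.
\end{lem}

\begin{proof}
In these two cases $x$ is an algebraic function of $w=F$, or of $e^{w/c}$. Conversely, suppose that $x$ is an elementary function of $w$, and let $D=d/dw$. There is a chain of algebraically closed differential fields
\[
\overline{\C(w)}=E_0\subset E_1\subset\dots\subset E_n,\qquad \C(X)\subset E_n,
\]
all with constants $\C$, where $E_i$ is the algebraic closure of $E_{i-1}(a_i,b_i)$ and $Db_i=b_iDa_i$. One of $a_i,b_i$ lies in $E_{i-1}$, and the other is transcendental over it. Choose $n$ minimal. If $n=0$, then $F$ is algebraic, so $\Lambda=0$ and $\omega$ is exact. Otherwise $x\notin L:=E_{n-1}$.

The space $\Omega_{E_n/\C}$ has dimension $n+1$. The closed forms $\theta_i=db_i/b_i-da_i$ are linearly independent and vanish on $D$. The closed form $\omega-dw$ also vanishes on $D$, so
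\[
\omega-dw=\sum_{i=1}^nc_i\theta_i,\qquad c_i\in E_n.
\]
The Lie derivative along $D$ kills every closed form that vanishes on $D$. Hence $\sum(Dc_i)\theta_i=0$, and $c_i\in\C$.

In $\Omega_{E_n/L}$, the displayed relation becomes $\omega=c_n\,db_n/b_n$ or $\omega=-c_n\,da_n$. The field $E_n$ is algebraic over $L(X)$. Taking a trace, we obtain $\omega=c\,df/f$ or $\omega=dv$ on the curve $X_L$, with $c\in\C$ and $f,v\in L(X)$. These are polynomial conditions over $\C$ on the finitely many coefficients of $f$ or $v$. By the Nullstellensatz, they have a solution over $\C$.
\end{proof}

\begin{thm}[Inverse functions]\label{thm-inverse}
If the inverse of an Abelian integral is topologically elementary, then it is elementary.
\end{thm}

\begin{proof}
We may assume that $\Lambda\ne0$. The branches of $F$ outside a finite set are injective. Inverting them, we obtain a pair $(h,k)$ which carries $F$ to a function $G$ with elementary inverse. By Proposition~\ref{prop-periods}, $G=\int\omega'$ with $\omega'$ not exact, so $\omega'=c\,df/f$ by Lemma~\ref{lem-inverse}. Thus $\omega'$ has only simple poles and a cyclic group of periods. By Proposition~\ref{prop-periods}, the same holds for $\omega$; say $\Lambda=\Z\lambda$. Then $f_0:=\exp(2\pi iF/\lambda)$ is single-valued and meromorphic on $X$, and $\omega=\frac{\lambda}{2\pi i}\,df_0/f_0$. Now apply Lemma~\ref{lem-inverse} again.
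\end{proof}

\subsection{The integrals}
The next proposition is a standard type of consequence of Theorem~\ref{wustholz}. See \cite{bost-charles,huber-wustholz,masser} for closely related statements.

\begin{prop}\label{prop-arith}
Suppose that $X$ and $\omega$ are defined over $\Qb$, and that $\Lambda\subset2\pi i\,\Qb$. Then $\omega$ has the form \eqref{eq-liouville}.
\end{prop}

\begin{proof}
Let $J_0$ be the generalized Jacobian of $X$ whose modulus is the polar divisor of $\omega$, and let $\iota:X\setminus P\to J_0$ be the canonical map. Both are defined over $\Qb$. The form $\omega$ is the pullback of an invariant form on $J_0$, which we view as a linear form $\ell$ on $\Lie J_0$. Moreover, $\ell$ maps the lattice $\ker(\exp_{J_0})$ onto $\Lambda$ \cite[Ch.~V]{serre}.

Let $B\subseteq J_0$ be the largest connected algebraic subgroup such that $\ell(\Lie B)=0$, and put $J=J_0/B$. Then $\ell$ descends to $\Lie J$, and vanishes on the Lie algebra of no nontrivial connected subgroup of $J$. Since $B$ is connected, the lattice of $J$ is the image of the lattice of $J_0$.

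Let $\gamma$ belong to the lattice of $J$, and write $\ell(\gamma)=2\pi i\beta$ with $\beta\in\Qb$. Apply Theorem~\ref{wustholz} to the group $J\times\Gm$, the vector $(\gamma,2\pi i)$, and the subspace $V=\{(u,s)\mid\ell(u)=\beta s\}$. For the resulting subgroup $H$, the form $\ell$ vanishes on the Lie algebra of $H\cap(J\times1)$, so this intersection is finite. The projection $H\to\Gm$ is not trivial, so it is an isogeny, and $H$ is a torus.

Let $A$ be the quotient of $J$ by its largest connected affine subgroup. The torus $H$ has trivial image in the abelian variety $A$, so $\gamma$ maps to $0$ in $\Lie A\otimes\C$. But the lattice of $J$ maps onto the lattice of $A$. Hence $A=0$, and $J\simeq\Gm^a\times\mathbb G_a^b$. Every invariant form on this group has the shape $dv+\sum c_j\,dt_j/t_j$. Pulling back to $X$ gives \eqref{eq-liouville}.
\end{proof}

\begin{thm}[Abelian integrals]\label{thm-integral}
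Suppose that some pair $(h,k)$ carries $F=\int\omega$ to an elementary function. Then $\omega$ is residual. Moreover, $F$ is elementary in each of the following cases:
\begin{enumerate}
\item all residues of $\omega$ vanish;
\item all poles of $\omega$ are simple, and the residues are rational multiples of one number;
\item the algebraic function $\omega/dx$ is defined over $\Qb$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $\Lambda\ne0$. By Proposition~\ref{prop-periods} and Lemma~\ref{lem-residual}, $\omega$ is residual. In case (1), this contradicts $\Lambda\neq0$. In case (2), the finitely generated group $\Lambda$ is cyclic, and $\omega=c\,df/f$ as in the proof of Theorem~\ref{thm-inverse}. In case (3), we may take for $X$ the Riemann surface of $\omega/dx$. The residues are algebraic, so Proposition~\ref{prop-arith} applies.
\end{proof}

\subsection{A topologically elementary elliptic integral}
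For $t>0$, let $Q_t$ be the L-shaped corridor with a notch in its outer corner,
\[
Q_t=\{u+iv\mid u>0,\ v>0\}\setminus\bigl(\{u\le1,\ v\le t\}\cup\{u\ge2,\ v\ge2t\}\bigr).
\]
In counterclockwise order, its vertices are
\[
\mathsf D=1,\qquad\mathsf P_1,\qquad\mathsf A=2+2ti,\qquad\mathsf P_2,\qquad\mathsf B=ti,\qquad\mathsf C=1+ti,
\]
where $\mathsf P_1$ and $\mathsf P_2$ are the ends of the horizontal and the vertical arm. The angles are $\pi/2$ at $\mathsf D$ and $\mathsf B$, and $3\pi/2$ at $\mathsf A$ and $\mathsf C$.

Let $F_t$ be the conformal map of the upper half-plane onto $Q_t$, normalized so that these six vertices correspond to
\[
m-1<p_1<0<p_2<m<\infty
\]
for some $m\in(0,1)$. By the Schwarz--Christoffel formula, $F_t$ is the elliptic integral of
\begin{equation}\label{eq-omega}
\omega=\frac{c\,x}{(x-p_1)(x-p_2)}\,\frac{dx}{y},\qquad y^2=x(x-m)(x-m+1).
\end{equation}
Here $c$ is real, and $c,m,p_1,p_2$ depend on $t$. The poles of $\omega$ are simple. The widths of the arms show that the residues are $\pm2t/\pi$ over $p_1$ and $\pm2i/\pi$ over $p_2$.

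\begin{thm}[Failure over $\C$]\label{thm-example}
The functions $F_t$, $t>0$, are all topologically equivalent, by quasiconformal homeomorphisms fixing $\infty$. The function $F_t$ is elementary if and only if $t=1$.
\end{thm}

\begin{eg}
The proof will show that, up to a constant factor, an additive constant and the substitution $x\mapsto x/2$, the elementary member of the family is
\[
\int\frac{x\,dx}{(x^2-3+2\sqrt2)\sqrt{x^3-x}}.
\]
\end{eg}

\begin{proof}[Proof of Theorem~\ref{thm-example}]
\textbf{Step 1: the equivalence.} We use the affine stretching familiar from the theory of flat surfaces. The map $k(u+iv)=u+iv/t$ sends $Q_t$ onto $Q_1$. On the upper half-plane, put $h=F_1^{-1}\circ k\circ F_t$. This map extends homeomorphically to the boundary, and then by $h(\bar x)=\overline{h(x)}$ to a quasiconformal homeomorphism of $\PP$.

All branches of $F_t$ are obtained by repeated reflection in the sides of $Q_t$, and there are no branches at the six marked points. Since the sides are horizontal or vertical, $k$ conjugates the reflection in each side of $Q_t$ to the reflection in the corresponding side of $Q_1$. Hence $(h,k)$ is a topological equivalence from $F_t$ to $F_1$.

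\textbf{Step 2: an identity.} A suitable real multiple $z$ of $\int dx/y$ maps the upper half-plane onto a rectangle $\mathcal R=[0,L]\times[0,1]$. We transfer the names of the vertices to $\mathcal R$, so that $\mathsf D=0$, $\mathsf A=L$, $\mathsf B=L+i$ and $\mathsf C=i$. Then $\mathsf P_1=(1-a)L$ and $\mathsf P_2=L+bi$ for some $a,b\in(0,1)$.

On the bottom side, $\im F_t$ equals $0$ to the left of $\mathsf P_1$ and $2t$ to its right. On the top side it equals $t$. On the right side, $\re F_t$ equals $2$ below $\mathsf P_2$ and $0$ above it. On the left side it equals $1$. The singularities of $F_t$ on $\partial\mathcal R$ are logarithmic, so $\oint_{\partial\mathcal R}F_t\,dz=0$. The imaginary part of this equation is
\begin{equation}\label{eq-cauchy}
tL(2a-1)+(2b-1)=0.
\end{equation}

\textbf{Step 3: the midpoints.} Let $\sigma_1$ be the M\"obius involution which exchanges $m-1\leftrightarrow0$ and $m\leftrightarrow\infty$. Let $\sigma_2$ be the one which exchanges $0\leftrightarrow m$ and $m-1\leftrightarrow\infty$. Their fixed points are
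\[
q_1,q_1^*=m\mp\sqrt m\qquad\text{and}\qquad q_2,q_2^*=m-1\pm\sqrt{1-m}.
\]
The maps $x\mapsto\overline{\sigma_j(x)}$ are the reflections of $\mathcal R$ in its two axes. Therefore $a=\frac12$ means that $p_1=q_1$, and $b=\frac12$ means that $p_2=q_2$.

Following Goursat \cite{goursat}, consider the differentials
\[
\alpha_j=\frac{x-q_j^*}{x-q_j}\,\frac{dx}{y}.
\]
In the coordinate $s=(x-q_j^*)/(x-q_j)$, the involution $\sigma_j$ is $s\mapsto-s$. So $\alpha_j$ is a constant multiple of $d(s^2)/\sqrt{(s^2-s_1^2)(s^2-s_2^2)}$ for some $s_1,s_2$, and its integral is elementary. Note also that
\begin{equation}\label{eq-ratio}
\frac{q_1^*}{q_1}=\frac{\sqrt m+1}{\sqrt m-1}\qquad\text{and}\qquad\frac{q_2^*}{q_2}=\frac{\sqrt{1-m}+1}{\sqrt{1-m}-1}
\end{equation}
are equal if and only if $m=\frac12$.

\textbf{Step 4: $F_1$ is elementary.} The reflection of $Q_1$ in its diagonal gives $m=\frac12$, $L=1$ and $a=b$. By \eqref{eq-cauchy}, $a=b=\frac12$, so $p_j=q_j$. By \eqref{eq-ratio}, the rational function $(\alpha_1-\alpha_2)y/dx$ vanishes at $0$, and it also vanishes at $\infty$. Hence $\omega$ is a constant multiple of $\alpha_1-\alpha_2$.

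\textbf{Step 5: the converse.} Suppose that $F_t$ is elementary. We apply Lemma~\ref{lem-residual}, in which $v$ is constant because the poles are simple. This gives $\omega=\omega_1+\omega_2$, where $\omega_1$ is $t/\pi$ times, and $\omega_2$ is $i/\pi$ times, a rational combination of forms $df/f$. Thus $\omega_1$ has purely imaginary periods and real residues, while $\omega_2$ has real periods and purely imaginary residues. It follows that $\omega_j$ has poles only over $p_j$.

A differential with simple poles and purely imaginary periods is determined by its residues. The two points over $p_1$ are real, and $\omega_1$ has opposite real residues there. Consequently $\omega_1\in\R(x)\,dx/y$, and by \eqref{eq-omega} the same is true of $\omega_2$. Both forms are therefore real along the horizontal sides of $\mathcal R$, and purely imaginary along the vertical sides.

The functions $\re\int\omega_1$ and $\im\int\omega_2$ are single-valued on the curve. Up to additive constants, they are odd under $y\mapsto-y$. So each of them takes a single value at the four branch points. We may thus write $F_t=\Phi_1+\Phi_2$ on $\mathcal R$, where $d\Phi_j=\omega_j$, $\re\Phi_1=0$ on the vertical sides, and $\im\Phi_2=0$ on the horizontal sides. On the horizontal sides we then have $\im\Phi_1=\im F_t$. The imaginary part of $\oint_{\partial\mathcal R}\Phi_1\,dz=0$ now reads $tL(2a-1)=0$. With \eqref{eq-cauchy}, this gives $a=b=\frac12$, that is, $p_j=q_j$.

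Choose $\lambda_1,\lambda_2\ne0$ so that $\omega-\lambda_1\alpha_1-\lambda_2\alpha_2$ has no poles. This form has an elementary integral, so it is zero by Lemma~\ref{lem-residual}. Evaluating its coefficient of $dx/y$ at $\infty$ and at $0$, we find $\lambda_1=-\lambda_2$ and $q_1^*/q_1=q_2^*/q_2$. Hence $m=\frac12$ and $p_1=-p_2$. By \eqref{eq-omega}, the residues over $p_1$ and $p_2$ then have the same absolute value, so $t=1$.
\end{proof}

\section{Second order equations}\label{order2}

Let $r\in K$, and let $F$ be the ratio of two linearly independent solutions of
\begin{equation}\label{eq-ode}
y''=ry.
\end{equation}
We call $F$ a \emph{Schwarz map}. Since $\mathcal S(F,x)=-2r$, the Schwarz maps are exactly the functions with algebraic Schwarzian derivative. They include the ratios of solutions of all second order linear equations over $K$, as well as Abelian integrals and their exponentials.

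We return to the Setting of \S\ref{abelian}. We take for $X$ a surface on which $r$ is meromorphic. We take $\Sigma$ to be a union of fibers of $x$ which contains the poles of $r$, $x$ and $h\circ x$, and the critical points of $x$. Then $F$ is locally injective on $X\setminus\Sigma$. In a coordinate $z$ at $p\in\Sigma$, it is a ratio of solutions of $d^2Y/dz^2=R\,Y$, where $R=-\frac12\mathcal S(F,z)$. The point $p$ is \emph{irregular} if $R$ has a pole of order at least $3$ there, and \emph{regular} otherwise.

\subsection{Exceptional values}
For $a\in\PP$, let $y_a$ be the solution of \eqref{eq-ode}, unique up to a constant factor, which vanishes where $F=a$. Explicitly, $y_\infty=(F')^{-1/2}$ and $y_a=(F-a)y_\infty$. The functions $u_a=y_a'/y_a$ are distinct, and they are all the solutions of the Riccati equation $u'+u^2=r$.

\begin{defn}
A value $a\in\PP$ is \emph{exceptional} if the orbit $\Gamma a$ is finite, and $F$ takes values in $\Gamma a$ over only finitely many points of $X\setminus\Sigma$.
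\end{defn}

This condition is purely topological. Its link with closed form solutions is familiar from oscillation theory (cf.\ \cite{bank-laine}).

\begin{lem}\label{lem-exc}
A value $a$ is exceptional if and only if $u_a$ is algebraic. The function $F$ is Liouvillian if and only if it has an exceptional value. If it has three, then it is algebraic.
\end{lem}

\begin{proof}
The determinations of $u_a$ are the $u_b$ with $b\in\Gamma a$, and their poles on $X\setminus\Sigma$ are the points where $F$ takes these values. So $a$ is exceptional if $u_a$ is algebraic.

Conversely, let $a$ be exceptional. After passing to a finite covering of $X$, we may assume that $u_a$ is single-valued with finitely many poles. Near a point of $\Sigma$ we then have $y_a=z^\mu e^{g(z)}$, with $g$ holomorphic on a punctured disc. Gronwall's inequality gives $|y_a|\le\exp(|z|^{-N})$ for some $N$, when $z$ is small and $|\arg z|\le\pi$. Hence $\re g\le|z|^{-N-1}$ for small $z$, and $g$ has at most a pole. So $u_a$ is meromorphic on a compact surface, and is algebraic.

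Equation \eqref{eq-ode} has a nonzero Liouvillian solution if and only if its Riccati equation has an algebraic solution, and then all of its solutions are Liouvillian \cite{kovacic}, \cite[\S1.5]{vdps}. This proves the second assertion. Finally, we may move three exceptional values to $0,1,\infty$, and $F=(u_1-u_\infty)/(u_1-u_0)$.
\end{proof}

\subsection{Irregular singular points}
Let $p$ be an irregular point, and let $U$ be the universal covering of a small punctured disc about $p$. We fix a determination of $F$ on $U$.

\begin{lem}[Exponential charts]\label{lem-charts}
Every sequence in the punctured disc which tends to $p$ has a subsequence which lifts to $U$ as $\psi(Z_\nu)$, where $\psi:\Pi\to U$ is injective and holomorphic, $F\circ\psi=M\circ\exp$ for a M\"obius transformation $M$, and one of the following holds:
\begin{enumerate}
\item $\Pi=\{\re Z>\rho\}$, and $\re Z_\nu\to+\infty$;
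\item $\Pi=\{\im Z>\rho\}$, $\re Z_\nu$ is bounded, and $\im Z_\nu\to+\infty$.
\end{enumerate}
In particular, $F$ omits at most two values.
\end{lem}

\begin{proof}
Let $n+2$ be the order of the pole of $R$. On sectors of bounded opening, $\zeta:=2\int\sqrt R\,dz$ is asymptotic to $cz^{-n/2}$ for some $c\neq0$. Let $\theta:U\to\R$ be a continuous argument of $cz^{-n/2}$, and put $\xi_j=(-1)^j\zeta$ for $j\in\Z$. By the Liouville--Green approximation \cite[\S7.4]{hille}, \cite[Ch.~6]{olver}, there are solutions $Y_j$ such that
\[
Y_j=R^{-1/4}e^{-\xi_j/2}\,(1+o(1))\qquad\text{as $z\to0$, uniformly for }|\theta-j\pi|\le5\pi/4.
\]
The function $F$ is a M\"obius transform of $E_j:=Y_{j+1}/Y_j$, and
\begin{equation}\label{eq-upper}
E_je^{-\xi_j}\to1\qquad\text{as $z\to0$ in the sector }-\pi/4\le\theta-j\pi\le5\pi/4.
\end{equation}
Likewise, $(Y_{j-1}/Y_j)e^{-\xi_j}\to1$ for $-5\pi/4\le\theta-j\pi\le\pi/4$. Comparing the two estimates on the ray $\theta=j\pi$ shows that $Y_{j+1}-Y_{j-1}$ is a constant multiple of $Y_j$. Therefore
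\begin{equation}\label{eq-right}
E_je^{-\xi_j}\to1\qquad\text{as $\re\xi_j\to+\infty$ in the sector }|\theta-j\pi|\le3\pi/4.
\end{equation}

Near $p$, the function $\xi_j$ is injective on each of these two sectors. Its image contains an upper half-plane in \eqref{eq-upper}, and a right half-plane in \eqref{eq-right}. On either half-plane, put $Z=\xi_j+\log(E_je^{-\xi_j})=\xi_j+o(1)$. By Cauchy's estimates and Rouch\'e's theorem, $Z$ is injective on a smaller half-plane, and its image there contains a half-plane $\Pi$ of the same kind. Let $\psi$ be the inverse map. Then $E_j\circ\psi=\exp$.

A generator of the deck group changes $\theta$ by $\pm n\pi$. So a subsequence of the given sequence has a lift with $0\le\theta-j\pi\le\pi$ for some fixed $j$. Passing to a further subsequence, we may assume that $\re\xi_j$ is bounded, tends to $+\infty$, or tends to $-\infty$. These possibilities give case (2) for $j$, case (1) for $j$, and case (1) for $j+1$, respectively. The last assertion holds because $\exp$ maps any upper half-plane onto $\C^\times$.
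\end{proof}

\begin{prop}[Invariance of Schwarz maps]\label{prop-schwarz}
Let $F$ be a Schwarz map which omits only finitely many values, and suppose that $(h,k)$ carries $F$ to $G$. Then $G$ is a Schwarz map, and its exceptional values are the images under $k$ of those of $F$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-conj}, the locally injective function $G$ on $X'\setminus\Sigma$ has monodromy group $k\Gamma k^{-1}\subset\mathrm{PGL}_2(\C)$. Its Schwarzian derivative is therefore single-valued and holomorphic there. It suffices to show that $\mathcal S(G,z')$ is meromorphic at each $p\in\Sigma$, where $z'$ is a coordinate on $X'$ centered at $p$. The assertion on exceptional values then follows from their definition.

\emph{Case 1: $p$ is regular.} By Frobenius' method, after a M\"obius transformation either $F=e^\Phi$, where $d\Phi$ has a simple pole at $p$, or $F=\Phi$, where $d\Phi$ is meromorphic at $p$ with nonzero residue. Normalize $k$ so that it fixes $0$ and $\infty$.

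In the first situation, lift $k$ to a homeomorphism $\kappa$ of $\C$ with $\exp\circ\kappa=k\circ\exp$. The local monodromy of $G$ fixes $0$ and $\infty$, so $dG/G=d(\kappa\circ\Phi)$ is single-valued. In the second situation, the only fixed point of the local monodromy of $G$ is $\infty$, so $dG=d(k\circ\Phi)$ is single-valued. By Lemma~\ref{lem-pole}, the differential in question is meromorphic at $p$. Hence so is $\mathcal S(G,z')$.

\emph{Case 2: $p$ is irregular.} Give $U$ the complex structure induced by $X'$. We claim that every point sufficiently close to $p$ lifts to $\chi(0)$, for some injective holomorphic map $\chi:\{|Z|<6\}\to U$ such that $G\circ\chi$ is a M\"obius transform of $e^Z$.

Suppose not, and apply Lemma~\ref{lem-charts} to a sequence of points for which the claim fails. Choose a M\"obius transformation $M'$ such that $M'^{-1}kM$ fixes $0$ and $\infty$. Lift this map through $\exp$ to a homeomorphism $\kappa$ of $\C$. Then $\kappa(Z+2\pi i)=\kappa(Z)+2\pi i$, and $\re\kappa(Z)\to\pm\infty$ if and only if $\re Z\to\pm\infty$. Also,
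\[
G\circ\psi\circ\kappa^{-1}=M'\circ\exp\qquad\text{on }\kappa(\Pi).
\]
Since $G$ is locally injective, the continuous injection $\psi\circ\kappa^{-1}$ is holomorphic.

In case (1) of the lemma, $\kappa(\Pi)$ contains a right half-plane, and $\re\kappa(Z_\nu)\to+\infty$. In case (2), the points $\kappa(Z_\nu)$ tend to $+i\infty$ within a vertical strip, and $\kappa^{-1}(Z)-Z$ is bounded on every vertical strip by periodicity. In both cases $\kappa(\Pi)$ contains the disc of radius $6$ about $\kappa(Z_\nu)$ for large $\nu$. This is a contradiction, and the claim is proved.

Now let $s=\log z'$, which is injective on $U$, and let $q=\mathcal S(G,s)$. The function $q$ is single-valued and holomorphic on the punctured disc. In any chart $\chi$ as above, the chain rule gives
\[
-\tfrac12=\mathcal S(e^Z,Z)=q\cdot(ds/dZ)^2+\mathcal S(s,Z).
\]
For $|Z|\le1$, Theorem~\ref{nehari} gives $|\mathcal S(s,Z)|\le6/25$. Therefore
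\[
|q|^{1/2}|ds|\ge\tfrac12|dZ|\qquad\text{for }|Z|\le1.
\]
So $q$ has no zeros near $p$. A path which starts at $\chi(0)$ and tends to $p$ must leave the compact set $\chi(\{|Z|\le1\})$, and so has length at least $\frac12$ for $|q|^{1/2}|ds|$. This applies to every tail of a path tending to $p$, so every such path has infinite length.

We apply Theorem~\ref{osserman} to $\sqrt q\,ds$ on the double covering of the punctured disc, and conclude that $q$ is meromorphic at $p$. Hence so is $\mathcal S(G,z')=(q+\frac12)/z'^2$.
\end{proof}

\subsection{Solvability by quadratures}

\begin{thm}[Quadratures]\label{thm-quad}
If some pair $(h,k)$ carries a Schwarz map $F$ to a Liouvillian function, then $F$ is Liouvillian.
\end{thm}

\begin{eg}
For $\nu\in\C\setminus(\frac12+\Z)$, Bessel's equation has no nonzero Liouvillian solutions \cite{kovacic}. Thus $J_\nu/Y_\nu$ is not topologically equivalent to any Liouvillian function, although its monodromy group is cyclic.
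\end{eg}

\begin{proof}[Proof of Theorem~\ref{thm-quad}]
Suppose that there is an irregular point. By Lemma~\ref{lem-charts}, Proposition~\ref{prop-schwarz} applies. By Lemma~\ref{lem-exc}, $G$ has an exceptional value. Hence $F$ has one, and is Liouvillian.

If all points are regular, we use Khovanskii's argument. The pair $(h,k)$ identifies the monodromy actions on the branches of $F$ and of $G$. Take the series given by Theorem~\ref{khovanskii}, pull it back to $\pi_1(X\setminus\Sigma)$, and map it to $\Gamma$. Only the identity of $\Gamma$ fixes a branch of $F$, so we obtain a subnormal series from $\Gamma$ to $1$ with abelian or finite quotients. The Zariski closure of $\Gamma$ therefore has a solvable identity component. By Schlesinger's density theorem \cite[Ch.~5]{vdps}, this closure is the projective differential Galois group of \eqref{eq-ode} over $\C(X)$. So $F$ is Liouvillian.
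\end{proof}

\subsection{Elementary ratios}
We need two lemmas on the case in which $F'$ is transcendental and $F''/F'$ is algebraic. The first is a form of Liouville's criterion for integrals of exponentials. The same comparison of coefficients appears in Arreche's Reduction Lemma \cite{arreche}.

\begin{lem}\label{lem-reduction}
Let $G$ be an elementary function such that $\eta:=G'$ is transcendental over $K$ and $\eta'/\eta\in K$. Then $G=g\eta+c$ with $g\in K$ and $c\in\C$.
\end{lem}

\begin{proof}
By Theorem~\ref{liouville}, $\eta=v'+\sum c_jf_j'/f_j$ with $v,f_j\in K(\eta)$. Expand this identity in descending powers of $\eta$. The derivation maps $K\eta^n$ into itself for each $n$, so $f_j'/f_j$ involves no positive powers of $\eta$. If $g\eta$ is the term of degree one in $v$, it follows that $\eta=(g\eta)'$.
\end{proof}

\begin{lem}\label{lem-omit}
Let $F$ be a Schwarz map whose only exceptional value is $\infty$, and suppose that $F'$ is transcendental. Then $F$ omits only finitely many values.
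\end{lem}

\begin{proof}
By Lemma~\ref{lem-charts}, we may assume that all points are regular. The group $\Gamma$ consists of affine maps $w\mapsto aw+b$. The group of multipliers $a$ is infinite, since otherwise a power of $F'$ would be meromorphic on $X$. No $c\in\C$ is fixed by $\Gamma$, since otherwise $u_c$ would be meromorphic on $X$. So $\Gamma$ is not abelian, and it contains nonzero translations. These form a subgroup of $\C$ which is stable under infinitely many multipliers, and hence is not discrete. After a rotation, its closure contains $\R$.

Suppose that $W\not\supseteq\C$. The connected open set $W\cap\C$ is invariant under real translations, so $W$ is a horizontal strip or half-plane. A strip admits only the multipliers $\pm1$. We may therefore assume that $W$ is the upper half-plane, and that $a>0$ and $b\in\R$ for every element of $\Gamma$. Then $v=\log\im F$ has a single-valued differential, and $\Delta v=-|\nabla v|^2<0$ on $X\setminus\Sigma$.

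Consider the local monodromy $w\mapsto aw+b$ at a point $p\in\Sigma$.
\begin{itemize}
\item If it is trivial, then $F$ extends to $p$ with a value in $W$, and $v$ is smooth at $p$.
\item If $a\ne1$, it has a real fixed point $c$, and $F-c=z^\lambda g(z)$ with $g(0)\neq0$ and $\lambda\notin\R$. Then $\arg(F-c)$ is unbounded along a ray, which contradicts $\im F>0$.
\item If $a=1$ and $b\ne0$, then $F=\frac b{2\pi i}\log z+g(z)$ with $g$ meromorphic. The inequality $\im F>0$ forces $g$ to be holomorphic. The flux of $\nabla v$ through $|z|=\varepsilon$ is then $O(1/|\log\varepsilon|)$.
\end{itemize}
So the flux through small circles about $\Sigma$ tends to zero. Stokes' theorem gives $\iint|\nabla v|^2=0$, which is absurd.
\end{proof}

\begin{thm}[Elementary Schwarz maps]\label{thm-elem}
Suppose that some pair $(h,k)$ carries a Schwarz map $F$ to an elementary function $G$. Then a M\"obius transform of $F$ equals $\int\omega$ or $\exp\int\omega$, for a residual differential $\omega$ on a compact Riemann surface. If $r$ is defined over $\Qb$, then $F$ is elementary.
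\end{thm}

\begin{proof}
We may assume that $F$ is not algebraic. By Theorem~\ref{thm-quad} and Lemma~\ref{lem-exc}, it has one or two exceptional values.

\emph{Case 1: there are two.} Move them to $0$ and $\infty$. Then $F=\exp\int\omega$ with $\omega=(u_0-u_\infty)\,dx$. Normalize $k$ so that it fixes $0$ and $\infty$, and lift it through $\exp$ to a homeomorphism $\kappa$ of $\C$. The pair $(h,\kappa)$ carries $\int\omega$ to the elementary function $\log G$. By Theorem~\ref{thm-integral}, $\omega$ is residual.

\emph{Case 2: there is one.} Move it to $\infty$, and normalize $k$ so that $k(\infty)=\infty$. We claim that $F'$ is algebraic. Suppose that it is not. By Lemma~\ref{lem-omit} and Proposition~\ref{prop-schwarz}, $G$ is a Schwarz map whose only exceptional value is $\infty$. In particular, $G$ is not algebraic, and $G''/G'\in K$.

If $G'$ is algebraic, we apply Proposition~\ref{prop-periods} to the pair $(h^{-1},k^{-1})$, which carries $G$ to $F$. It shows that $F'$ is algebraic, contrary to our assumption. If $G'$ is transcendental, Lemma~\ref{lem-reduction} gives $c\in\C$ with $G'/(G-c)\in K$. Then $c$ is a second exceptional value of $G$, which is again a contradiction. So $F=\int\omega$ with $\omega=F'dx$ algebraic, and $\omega$ is residual by Theorem~\ref{thm-integral}.

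Finally, let $r$ be defined over $\Qb$. Expand $r$ and the algebraic solutions of the Riccati equation at a point $x_0\in\Qb$ where they are all holomorphic. The group $\operatorname{Aut}(\C/\Qb)$ acts on the Taylor coefficients. It fixes $r$, and permutes these one or two solutions, so their coefficients are algebraic numbers. In Case 2, the same is then true of $F'/F'(x_0)=\exp(-2\int_{x_0}u_\infty\,dx)$. An algebraic power series with coefficients in $\Qb$ is defined over $\Qb$. In both cases, a nonzero constant multiple of $\omega/dx$ is therefore defined over $\Qb$. By Theorem~\ref{thm-integral}(3), $\int\omega$ is elementary, and hence so is $F$.
\end{proof}

\section{Concluding remarks}\label{conclusion}

\subsection{Consequences}
A nonconstant elliptic function is the inverse of the integral of a holomorphic differential. By Theorem~\ref{thm-inverse} and Lemma~\ref{lem-inverse}, it is never topologically elementary. Legendre's three normal forms, with arbitrary complex parameters, fall under cases (1) and (2) of Theorem~\ref{thm-integral}. They are therefore topologically elementary only when they are elementary.

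Theorem~\ref{thm-elem} shows that $\int e^{-x^2}dx$ and $\int e^x\,dx/x$ are not topologically elementary. In the opposite direction, Theorems~\ref{thm-integral} and~\ref{thm-example} show that for every $t\ne1$, at least one of the numbers $m,p_1,p_2$ in \eqref{eq-omega} is transcendental.

\subsection{Limitations}
Our proofs rely on Liouville's theorem, so they are not purely topological, although the invariants they produce are. For integrals with transcendental coefficients, we have shown that a topologically elementary integral has a residual differential, and that it need not be elementary. We do not claim that every residual differential has a topologically elementary integral, and we do not have an explicit list of those that do.

\subsection{Future directions}
It is natural to look for an analogue of Theorem~\ref{thm-quad} for irregular equations of order greater than two. The ratio of solutions would then become a curve in projective space, and the right notion of equivalence is not clear. It is also natural to ask whether every topologically elementary solution of a Fuchsian equation over $\Qb(x)$ is elementary. We do not know the answer for the dilogarithm.

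\begin{thebibliography}{99}

\bibitem{alekseev} V.~B.~Alekseev, \emph{Abel's Theorem in Problems and Solutions}, with appendices by A.~G.~Khovanskii and V.~I.~Arnold, Kluwer, Dordrecht, 2004.

\bibitem{arreche} C.~E.~Arreche, Computing the differential Galois group of a one-parameter family of second order linear differential equations, arXiv preprint, 2012.

\bibitem{bank-laine} S.~B.~Bank and I.~Laine, On the oscillation theory of $f''+Af=0$ where $A$ is entire, \emph{Trans. Amer. Math. Soc.} \textbf{273} (1982), 351--363.

\bibitem{bost-charles} J.-B.~Bost and F.~Charles, Some remarks concerning the Grothendieck period conjecture, \emph{J. Reine Angew. Math.} \textbf{714} (2016), 175--208.

\bibitem{elfving} G.~Elfving, \"Uber eine Klasse von Riemannschen Fl\"achen und ihre Uniformisierung, \emph{Acta Soc. Sci. Fenn.} \textbf{2} (1934), no.~3.

\bibitem{goursat} E.~Goursat, Note sur quelques int\'egrales pseudo-elliptiques, \emph{Bull. Soc. Math. France} \textbf{15} (1887), 106--120.

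\bibitem{hille} E.~Hille, \emph{Lectures on Ordinary Differential Equations}, Addison-Wesley, 1969.

\bibitem{huber-wustholz} A.~Huber and G.~W\"ustholz, \emph{Transcendence and Linear Relations of 1-Periods}, Cambridge Tracts in Math. 227, Cambridge Univ. Press, 2022.

\bibitem{jaoui-kirby} R.~Jaoui and J.~Kirby, Integration in finite terms and exponentially algebraic functions, arXiv:2510.26248.

\bibitem{kh-book} A.~Khovanskii, \emph{Topological Galois Theory}, Springer, 2014.

\bibitem{kh-integrable} A.~Khovanskii, On algebraic functions integrable in finite terms, \emph{Funct. Anal. Appl.} \textbf{49} (2015), 50--56.

\bibitem{kh-outline} A.~Khovanskii, One dimensional topological Galois theory, arXiv:1904.03341.

\bibitem{kovacic} J.~J.~Kovacic, An algorithm for solving second order linear homogeneous differential equations, \emph{J. Symbolic Comput.} \textbf{2} (1986), 3--43.

\bibitem{masser} D.~Masser, Elliptic integrals and transcendence, \emph{Acta Arith.}, published online.

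\bibitem{nehari} Z.~Nehari, The Schwarzian derivative and schlicht functions, \emph{Bull. Amer. Math. Soc.} \textbf{55} (1949), 545--551.

\bibitem{nevanlinna} R.~Nevanlinna, \"Uber Riemannsche Fl\"achen mit endlich vielen Windungspunkten, \emph{Acta Math.} \textbf{58} (1932), 295--373.

\bibitem{olver} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{osserman} R.~Osserman, \emph{A Survey of Minimal Surfaces}, 2nd ed., Dover, 1986.

\bibitem{vdps} M.~van der Put and M.~F.~Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.

\bibitem{risch} R.~H.~Risch, Implicitly elementary integrals, \emph{Proc. Amer. Math. Soc.} \textbf{57} (1976), 1--7.

\bibitem{rosenlicht} M.~Rosenlicht, On Liouville's theory of elementary functions, \emph{Pacific J. Math.} \textbf{65} (1976), 485--492.

\bibitem{serre} J.-P.~Serre, \emph{Algebraic Groups and Class Fields}, Springer, 1988.

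\bibitem{singer} M.~F.~Singer, Elementary solutions of differential equations, \emph{Pacific J. Math.} \textbf{59} (1975), 535--547.

\bibitem{wustholz} G.~W\"ustholz, Algebraische Punkte auf analytischen Untergruppen algebraischer Gruppen, \emph{Ann. of Math.} \textbf{129} (1989), 501--517.

\end{thebibliography}

\end{document}
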